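\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Ge}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Local limits and coexisting phases of random graphs with excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the uniformly random labelled connected graph from an addable minor-closed class converges locally, in the sense that allows infinite degrees, whenever the class needs no vortices in the graph minor structure theorem. This confirms a conjecture of Georgakopoulos and Wagner for all such classes, among them the $K_6$-minor-free, the $K_7$-minor-free, and the linklessly and knotlessly embeddable graphs.

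The limit is either tree-like or a mixture of finitely many planar phases. Proper mixtures occur: we construct an addable class in which the number of edges is not concentrated.
\end{abstract}

\section{Introduction}

We prove local convergence for random graphs from minor-closed classes that need not be subcritical, and we describe the limits.

Georgakopoulos and Wagner \cite[Conjectures 5.1 and 5.2]{GW} conjectured that the uniformly random connected graph from any minor-closed class converges with respect to a pseudometric $d$, recalled in Section~\ref{secBS}. They proved this for subcritical classes; see also Stufler \cite{St1}. Building on the enumeration of Gim\'enez and Noy \cite{GN}, Stufler \cite{St2} later settled the case of planar graphs. This work, like the enumeration in \cite{GNR}, starts from information about the generating function of the blocks or of the 3-connected members of the class. For $K_6$-minor-free graphs not even an exact structural description is known.

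A minor-closed class is \emph{addable} if its excluded minors are 2-connected. The \emph{shallow vortex grid} of order $k$ is the cylindrical grid with $k$ concentric cycles of length $4k$, together with $k$ consecutive pairs of crossing chords in the innermost cycle. We call a minor-closed class \emph{vortex-free} if it omits one of these grids. Thilikos and Wiederrecht \cite{TW} showed that these are exactly the classes whose structure theorem needs no vortices, and that every minor-closed class omitting $K_7$ is among them. All our graphs are labelled.

\begin{theorem}\label{thmMain}
Let $\Ge$ be an addable vortex-free class, and $R_n$ a uniformly random connected element of $\Ge$ with $n$ vertices, rooted at a uniformly random vertex. Then $R_n$ converges weakly with respect to $d$.
\end{theorem}

This applies to the $H$-minor-free graphs for every 2-connected $H$ with at most seven vertices, and to the linklessly and the knotlessly embeddable graphs. It follows from a dichotomy.

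\begin{theorem}[see also Section~\ref{secConv}]\label{thmDich}
For $\Ge$ and $R_n$ as above, one of the following holds.
\begin{enumerate}
\item[(i)] $R_n$ converges in the Benjamini--Schramm sense to an infinite chain of independent finite links.
\item[(ii)] With probability tending to $1$, $R_n$ has a bounded, possibly empty, set $A$ of vertices of linear degree such that $R_n-A$ arises from a 3-connected plane graph with $\Theta(n)$ vertices by substituting pieces of size $o(n)$ for its vertices, its edges and some triangular faces, and adding components of total size $o(n)$. The pieces come from one of finitely many palettes. The probability of each palette converges, and given the palette the empirical distribution of balls in $R_n-A$ converges in probability to a deterministic limit.
\end{enumerate}
\end{theorem}

It is natural to expect a law of large numbers for the number of edges in every addable class; see the discussion in \cite{Noy}. This is false, because different palettes can tie exactly.

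\begin{theorem}\label{thmTie}
There is an addable vortex-free class for which no sequence $(e_n)$ satisfies $|E(R_n)|-e_n=o(n)$ in probability.
\end{theorem}

The main step is Proposition~\ref{propBall}, which shows that in case (ii) no ball of bounded radius holds a positive proportion of the skeleton. Its proof cuts out wedges along geodesics and folds them up. This operation comes from the slice decomposition of maps \cite{BG}; the point here is that both folded halves are minors of the original graph. The uncrossing in Lemma~\ref{lemUnique} is in the spirit of \cite{Gr,CK}.

We do not prove the full conjecture. Classes containing all shallow vortex grids, such as the $K_8$-minor-free graphs, are not covered, and neither are non-addable or unlabelled classes.

\section{Local Convergence and the Tree-Like Case}\label{secBS}

For a rooted graph, consider the set of isomorphism types of connected induced subgraphs that contain the root and have at most $r$ vertices. Two rooted graphs have $d\le 1/r$ if these sets agree. The resulting space is compact \cite{GW}, so weak convergence means that the set converges in distribution for every $r$. Benjamini--Schramm convergence implies this.

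Fix $\Ge$ as in Theorem~\ref{thmMain}, and let $\rho>0$ be the radius of convergence of its exponential generating function \cite{NSTW}. The \emph{weight} of a family of labelled structures is $\sum_X\rho^{|X|}/|X|!$. Let $g(n)$ be the weight of the $n$-vertex members of $\Ge$. Marking a vertex multiplies this by $n$. Suppose that each structure in a family can be reassembled from two others in $O(1)$ ways that do not depend on the labels, and that only $O(1)$ distinguished vertices are created or lost. Then the weight of the family is at most a constant times the product of the two weights. We use this repeatedly, as well as the fact that graphs in $\Ge$ have $O(n)$ edges.

\begin{lemma}\label{lemTree}
If $\sum n^2g(n)=\infty$, then case (i) of Theorem~\ref{thmDich} holds.
\end{lemma}
\begin{proof}
Let $C^\bullet(z)$ and $B(z)$ count the rooted connected graphs and the blocks of $\Ge$. Differentiating $C^\bullet=z\exp B'(C^\bullet)$ gives
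\begin{equation}\label{eqnu}
(C^\bullet)'(z)\,\bigl(1-C^\bullet(z)B''(C^\bullet(z))\bigr)=C^\bullet(z)/z .
\end{equation}
Hence $C^\bullet(\rho)\le1$, and the hypothesis is equivalent to $C^\bullet(\rho)B''(C^\bullet(\rho))=1$. The proof of weak convergence to the chain of 2-ended links in \cite[Section 3]{GW} uses only this identity and the fact that the ratio of consecutive coefficients of $C^\bullet$ tends to $1/\rho$. The latter holds for every addable class by McDiarmid \cite{McD}.
\end{proof}

From here to the end of Section~\ref{secConv} we assume that
\begin{equation}\label{eqfin}
\sum_n n^2g(n)<\infty .
\end{equation}

\section{Layouts}

\subsection{Layout Details}

Let $A$ be a finite list of vertices, called \emph{apices}. An \emph{$i$-cell} is a graph containing $A$ and $i$ further ordered vertices, its \emph{terminals}. The other vertices form its \emph{interior}.

An \emph{arrangement} on a surface $\Sigma$ consists of points called \emph{nodes} and of closed discs that meet only in nodes. Each disc has $i\le3$ nodes, all on its boundary, and carries an $i$-cell with these nodes as terminals. If $\Sigma$ is oriented, the terminals appear clockwise. The graph of the arrangement is the union of its cells.

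We use the Two Paths Theorem in the following form \cite[Theorem 1.3]{KTW}. For a cyclically ordered set $Z$ of vertices of a graph, exactly one of the following holds: there is a \emph{cross}, that is, two disjoint $Z$-paths with alternating ends; or the graph has an arrangement in a disc with $Z$ on the boundary in the given order.

Edges inside $A$ are assigned to 0-cells, and edges from nodes to $A$ to 1-cells. A cell is \emph{proper} if, after deleting $A$, it is
\begin{itemize}
\item a connected 1-cell;
\item a 2-cell with at least one edge, in which every component of the interior is adjacent to both terminals; or
\item a 3-cell with non-adjacent terminals and non-empty interior, in which every component of the interior is adjacent to all terminals, and which has no arrangement in a disc with the terminals on the boundary and with a fourth node.
\end{itemize}
The \emph{plain} cells are the 1-cells $K_1$ and $K_2$ and the 2-cell $K_2$, with no edges to $A$.

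A map $Q$ with properly black-and-white coloured vertices is \emph{irreducible} if it has no multiple edges, all faces have degree 4 or 6, and every 4-cycle bounds a face. Its black vertices are its nodes.

\begin{definition}
A \emph{layout} is an irreducible map $Q$ with a proper 1-cell at every node, a proper 2-cell in every quadrangle, a proper 3-cell in every hexagon, and one 0-cell. Its \emph{skeleton} $T$ is the graph on the nodes that has an edge for every quadrangle and a facial triangle for every hexagon, parallel edges being merged.
\end{definition}

All our layouts have many nodes, and lie on the sphere or have large face-width. Closed curves meeting $T$ in $\ell$ nodes correspond to closed walks of length $2\ell$ in $Q$. Applied with $\ell\le2$, this shows that irreducibility of $Q$ is equivalent to 3-connectivity of $T$. Disjoint trees in $T$ give disjoint connected subgraphs of the graph of the layout, since only one of them can use edges of a given triangle.

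To \emph{patch} a hole bounded by a cycle of length at least 6, we attach one ring of quadrangles to its boundary and join a new central vertex to every other vertex of the inner ring. The new cells are plain. Patching creates no cycle of length at most 4 except for the new faces. Its effect on the graph depends only on the cyclic order of the nodes of the hole.

\begin{lemma}\label{lemUnique}
Consider two layouts of a graph $G$ on the same surface, with the same apices. Suppose that for any cell of the first and any cell of the second, each layout has a node belonging to neither cell. If the surface is not the sphere, suppose also that the layouts share a set of nodes whose deletion makes both skeletons planar. Then they coincide up to reflection.
\end{lemma}

The first hypothesis holds if the layouts share seven nodes. It also holds if both have $\Omega(n)$ nodes and all cells have size $o(n)$.

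\begin{proof}
We work in $G-A$. One interior vertex of a proper 3-cell cannot separate its terminals, for it could then be made a fourth node. Moreover, $T$ remains connected after deleting the edges of a facial triangle. Hence \emph{two nodes of a layout cannot be separated by two other vertices}. In particular, no node of one layout is interior to a cell of the other with at most two terminals.

Let $U,U'$ be the interiors of 3-cells of the two layouts. Put $p=|N(U)\cap U'|$, $q=|N(U')\cap U|$ and $r=|N(U)\cap N(U')|$. We claim that $pq=0$. Otherwise $N(U\cup U')$ separates two nodes of a layout and has at most $6-p-q-r$ elements, so $p+q+r\le3$. By symmetry we may assume that $N(U)\cap U'=\{v\}$. In the cell of $U'$, the vertex $v$ and the $r\le1$ common terminals separate the $q$ terminals in $U$ from the $3-q-r\ge1$ remaining ones. This splits the cell into two cells with at most three terminals each and makes $v$ a fourth node, a contradiction.

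Now suppose that a node $v$ of the first layout lies in $U'$. If a terminal of $U'$ lay in some $U$ as above, then $p=0$. The component of $U'$ containing $v$ is adjacent to that terminal and avoids $N(U)$, so it would lie in $U$, which is absurd. Thus $N(U')$ consists of three nodes of the first layout, which separate $v$ from another of its nodes. One side of such a separation is drawn in a disc. On the sphere both sides are. Otherwise the side of $v$ is, because it contains no shared node. This gives an arrangement of the cell of $U'$ with $v$ as a fourth node, a contradiction.

So the nodes agree, and they determine the cells and $T$. The embedding of $T$ is unique by Whitney's theorem and its extension to large face-width \cite{ST}.
\end{proof}

\subsection{Thick Graphs}

Given a sequence $(\Lambda_\ell)$, an $n$-vertex graph is \emph{$D$-thick} if for all $3\le\ell\le D$:
\begin{enumerate}
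\item[(T1)] deleting at most $\ell$ vertices leaves a \emph{giant} component, with at least $(1-1/\ell)n$ vertices;
\item[(T2)] any family of disjoint vertex sets $U$ with $|N(U)|\le\ell$ and $\Lambda_\ell<|U|\le n/2$ covers at most $n/\ell$ vertices.
\end{enumerate}
We write $\hat g(a)$ for the maximum of $g(a+j)$ over a bounded range of $j$.

\begin{lemma}\label{lemThick}
For every $\eps>0$ there is a sequence $(\Lambda_\ell)$ with the following property. For every $D$ there are numbers $\beta(a)=O(a^2\hat g(a))$ with $\sum_a\beta(a)\le\eps$ such that, for large $n$, the $n$-vertex graphs in $\Ge$ that are not $D$-thick have weight at most $\sum_{1\le a\le n/2}\beta(a)g(n-a)$.
\end{lemma}
\begin{proof}
Fix $\ell$. A \emph{lobe} is a union $U$ of components of $G-S$, where $|S|\le\ell$, such that each of them, and also some component outside $U$, has neighbourhood exactly $S$. Replacing either side by one marked vertex adjacent to $S$ yields a minor of $G$, and $G$ can be reassembled from these two minors. So the pairs $(G,U)$ with $|U|=a$ have weight
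\begin{equation}\label{eqlobe}
O\bigl(a\,\hat g(a)\,(n-a)\,\hat g(n-a)\bigr).
\end{equation}

Suppose that (T1) fails for $S$, and put $\eta=2^{-\ell-2}/\ell$. If $G-S$ has a component $Y$ with at least $\eta n$ vertices, group the other components of $G-N(Y)$ by their neighbourhoods and take the largest group. If not, take half of the largest such group in $G-S$. In both cases we obtain a lobe with $\eta n\le|U|\le(1-\eta)n$.

Suppose that (T1) holds and (T2) fails. Group the components of each set $U$ by their neighbourhoods. Half of $U$ lies in groups with more than $2^{-\ell-1}\Lambda_\ell$ vertices. If $Y$ is the giant component of $G-N(U)$, then each group is a lobe or lies in a single component of $G-N(Y)$, which is a lobe. So at least $n/2\ell$ vertices lie in lobes of size between $2^{-\ell-1}\Lambda_\ell$ and $n/2$. Multiply \eqref{eqlobe} by $a$, sum over $a$, and divide by $n/2\ell$.

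Both cases give a bound of the required form, with $\beta$ supported on large $a$. By \eqref{eqfin} we can choose $\Lambda_\ell$ so that this $\ell$ contributes at most $2^{-\ell}\eps$ to $\sum\beta(a)$.
\end{proof}

A layout of a thick graph is \emph{$F$-central} if the interior of each cell avoids the giant component left by deleting its terminals and $A$, and every closed curve meeting $T$ in at most $F$ nodes bounds a disc that avoids the giant component left by deleting these nodes and $A$. By (T2), such a layout has at least $\alpha n$ nodes, where $\alpha>0$ depends only on $|A|$ and $(\Lambda_\ell)$.

By \cite{TW} there is $k$ such that every graph in $\Ge$ has a tree-decomposition of adhesion at most $k$, each torso of which has Euler genus at most $k$ after deleting at most $k$ vertices. This is our only use of vortex-freeness.

\begin{lemma}\label{lemExist}
For every function $F\ge3$ there are $\kappa^*$ and $D$ such that every large $D$-thick graph in $\Ge$ has, for some $\kappa\le\kappa^*$, an $F(\kappa)$-central layout with $\kappa$ apices on a surface of Euler genus at most $k$.
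\end{lemma}
\begin{proof}
Orient the edges of the decomposition tree towards the giant component, and embed the torso at a sink after deleting its apices. With $\kappa$ the current number of apices, call a closed curve \emph{bad} if it meets the drawing in at most $F(\kappa)$ vertices and bounds no disc avoiding the giant component. Given a bad curve, we make its vertices apices, cut along it, cap the holes and keep the surface carrying the giant component. The rest goes into the 0-cell. The Euler genus drops, so this happens at most $k$ times in the whole proof.

When no bad curve is left, each adhesion set, minus the apices, has at most two vertices or lies in a disc bounded by a triangle and avoiding the giant component. The maximal such discs and the remaining vertices and edges give an arrangement. Refine it so as to have as many nodes as possible, and split its cells into proper ones. If there is now a bad curve, cut and refine again. By (T1), the graph of edges and triangles of this arrangement has a 3-connected component towards which all separations of order at most 2 point. Take it as $T$, and merge everything else into the cells with at most two terminals.
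\end{proof}

\section{Random Layouts on the Sphere}

\subsection{Irreducible Maps}

Give weight $y>0$ to each quadrangle and $w\ge0$ to each hexagon. Let $K_m(y,w)$ be the total weight of the irreducible maps on the oriented sphere with $m$ nodes, each divided by its number of automorphisms. A \emph{dissection} is such a map with a marked hexagonal face that carries no weight.

We use the bijections of Bouttier and Guitter \cite[Sections 5 and 7]{BG}, also described in \cite[Section 2]{BGM}. A $2p$-slice is a disc bounded by a base edge and two shortest paths to a common vertex, whose lengths differ by $2p+1$. A dissection with a marked quadrangle is obtained bijectively by gluing the boundary of one irreducible $0$-slice to itself. Irreducible slices decompose as follows:
\begin{itemize}
\item a $0$-slice is a $2$-slice with its base shifted;
\item a $2$-slice is a single quadrangle, or two $2$-slices glued along a shortest path, or a $4$-slice with its base shifted;
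\item a $4$-slice is a hexagon with five possibly empty $0$-slices attached.
\end{itemize}
Let $x$ mark nodes. Distinguishing $0$-slices by the colour at which the base starts, and normalising by powers of $x$, we obtain two series satisfying
\[
a=y+xb^2+xw(1+a)^3(1+xb)^2,\qquad b=y+a^2+w(1+xb)^3(1+a)^2 .
\]
This polynomial system is positive, non-linear, strongly connected and aperiodic. By the Drmota--Lalley--Woods theorem \cite[Section 2.2]{Dr}, the weight of the dissections with $m$ nodes and a marked quadrangle is
\begin{equation}\label{eqM}
M_m(y,w)=c(y,w)\,m^{-3/2}\,x_0(y,w)^{-m}\bigl(1+O(1/m)\bigr).
\end{equation}
Here $c$ and $x_0$ are analytic, and the estimate is uniform in a complex neighbourhood of $(y,w)$.

\begin{lemma}\label{lemMaps}
\begin{enumerate}
\item[(a)] For every $\eps>0$ there are finitely many discs $S$ and constants $c_S$ such that, for every $\eps'>0$, the following holds outside an exponentially small part of $K_m$. The map contains face-disjoint copies of these discs, $(c_S\pm\eps')m$ of each, that cover all but $\eps m$ faces and have total perimeter at most $\eps m$.
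\item[(b)] $K_m\sim c\,m^{-7/2}x_0^{-m}$ for some $c>0$, and the dissections with $m$ nodes have weight $\Theta(m^{-5/2}x_0^{-m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The decomposition tree of a random slice is a conditioned critical multitype branching process. Marking a fixed fringe subtree by an extra variable shows that its frequency is exponentially concentrated, as in \cite[Section 3]{GW}. The limiting frequencies sum to $1$, since the critical process is almost surely finite.

As our discs we take the slices of the maximal fringe subtrees of size at most $L$. For large $L$ they cover most faces, and there are few of them compared with $m$. The perimeter of a slice is at most a constant times the height of its tree. That height is at most $h$ plus the number of tree vertices whose own fringe subtree has height at least $h$. Choosing first $h$ and then $L$ large makes the total perimeter at most $\eps m$.

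This proves (a) for marked dissections. Any map becomes one after a bounded modification: take a hexagon or delete an edge between two quadrangles, and patch if a quadrangle is needed. The marks cost only a polynomial factor, so (a) follows.

By (a), the number of copies of any fixed disc is exponentially concentrated at a constant multiple of $m$. Let $\Pi$ be the patch of a hexagon. Maps with a marked copy of $\Pi$ are in bijection with dissections, and every map gives $\Omega(m)$ dissections. Hence $\Pi$ has positive density, and so do quadrangles. Dividing \eqref{eqM} by the numbers of quadrangles and of copies of $\Pi$ gives (b).
\end{proof}

\subsection{Palettes}

Two $i$-cells have the same \emph{type} if the same apices have neighbours in them, and exchanging one for the other never affects membership in $\Ge$. For a given number of apices there are finitely many types, since a type is determined by the rooted minors of bounded size \cite{RS13}.

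A \emph{palette} $\Phi$ is a set of types of proper cells that contains the plain types, is closed under cyclic shifts of the terminals, and uses every apex. A \emph{$\Phi$-cell} is a proper cell with type in $\Phi$. A \emph{$\Phi$-arrangement} is an arrangement of $\Phi$-cells on the oriented sphere. We call $\Phi$ \emph{admissible} if the graphs of all $\Phi$-arrangements lie in $\Ge$. A 0-cell is \emph{compatible} with $\Phi$ if this remains true after adding it. An admissible palette with $\kappa$ apices produces $K_\kappa$ as a minor, so there are only finitely many.

Let $x(z)$, $y(z)$, $w(z)$ be the exponential generating functions of the $\Phi$-cells with one, two and three terminals. They count interior vertices, and $x$ also counts the terminal. If $\Phi$ is admissible, other cells can be contracted to a marked vertex adjacent to the terminals and apices of a given cell. So the cells of size $a$, including the compatible 0-cells, have weight $O(a\hat g(a))$. By \eqref{eqfin}, $x$, $y$, $w$ and their derivatives converge at $\rho$. Put
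\[
\psi(z)=x(z)/x_0(y(z),w(z)).
\]
By Lemma~\ref{lemUnique}, a graph has only polynomially many layouts on the sphere with a given number of apices. Hence $\psi(\rho)\le1$, for otherwise the generating function of $\Ge$ would diverge at some $z<\rho$. We call an admissible palette \emph{critical} if $\psi(\rho)=1$.

\begin{lemma}\label{lemCrit}
Let $\Phi$ be critical and $\alpha>0$ small. The layouts on the oriented sphere with $n$ vertices, at least $\alpha n$ nodes, $\Phi$-cells and a compatible 0-cell have weight asymptotic to $c_\Phi n^{-7/2}$, where $c_\Phi>0$ does not depend on $\alpha$. In a random one of them:
\begin{enumerate}
\item[(a)] the 0-cell converges in distribution;
\item[(b)] with probability tending to $1$, every fixed $\Phi$-cell occurs $\Theta(n)$ times, all cells have size $o(n)$, the apices have degree $\Theta(n)$, and all other vertices have degree $o(n)$;
\item[(c)] for each $r$, the empirical distribution of $r$-balls in $G-A$, each vertex being marked with its neighbours in $A$, converges in probability to a deterministic distribution on finite balls. This remains true if the 0-cell is fixed.
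\end{enumerate}
\end{lemma}
\begin{proof}
Fix the 0-cell at first; dominated convergence then gives the sum over all 0-cells, and (a). Mark a quadrangle and a copy of $\Pi$. For a smooth function $h$ with compact support in $(0,\infty)$, we estimate the coefficient of $z^n$ in
\[
\sum_m h(m/n)\,x(z)^mM_m(y(z),w(z))
\]
by integrating over $z=\rho e^{it}$.

Since $x$ has positive coefficients of $z$ and $z^2$, values of $t$ bounded away from $0$ contribute exponentially little. Near $0$, we have $|\psi|\le1-ct^2$ and $\psi=1+i\mu t+o(t)$, where $\mu=\rho\psi'(\rho)>0$. The error term in \eqref{eqM} therefore contributes $O(n^{-2})$. Put $t=v/n$ and $\tilde h(u)=u^{-3/2}h(u)$. Then
\[
\frac1n\sum_m\tilde h(m/n)\,\psi(\rho e^{iv/n})^m\longrightarrow\int\tilde h(u)e^{i\mu vu}\,du ,
\]
and summing by parts twice bounds the left side by $O(1/(1+v^2))$. By dominated convergence and Fourier inversion, the coefficient times $\rho^n$ is $(c\,h(1/\mu)+o(1))n^{-3/2}$, with $c>0$.

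Thus $m/n$ concentrates at $1/\mu$. Prescribing $n$ has polynomial cost, so the exponential concentration in Lemma~\ref{lemMaps} persists. Removing the two marks gives the asymptotic formula.

Before conditioning on $n$, the cells are independent given $Q$, and $\mu$ is the mean number of vertices per node. By Chernoff's bound, the frequencies of bounded cells within each disc of Lemma~\ref{lemMaps} concentrate, and cells of bounded size account for all but $\eps n$ vertices.

Next, a vertex of $Q$ of degree $\delta$ can be split along any two non-consecutive edges by opening a new plain quadrangle. This preserves irreducibility and adds at most one vertex to $G$. There are $\delta(\delta-3)/2$ choices, and the operation is undone by marking the new face. Hence $\mathbb E\sum_v\deg_Q(v)^2=O(n)$. By the Cauchy--Schwarz inequality, sets of $o(n)$ vertices of $Q$ have neighbourhoods of size $o(n)$. So all but an arbitrarily small proportion of the $r$-balls lie in the interior of one of the discs, and meet only bounded cells. This gives (b) and (c).
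\end{proof}

\subsection{Defects}

Assumption \eqref{eqfin} leaves no room for a single irregularity in a critical palette.

\begin{lemma}\label{lemDefect}
Let $\Phi$ be critical.
\begin{enumerate}
\item[(a)] If $\tau\notin\Phi$ is the type of a proper cell with the same apices, then some $\Phi$-arrangement with one additional cell of type $\tau$ has a graph outside $\Ge$.
\item[(b)] Some $\Phi$-arrangement with one additional pair of crossing edges has a graph outside $\Ge$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. We construct layouts with $m$ nodes and one defect, of total weight $\Omega(m^{-5/2})$, such that each graph arises $O(1)$ times. This contradicts \eqref{eqfin}. By the law of large numbers we may keep only layouts with $O(m)$ vertices, cells of size $o(m)$ and apices of degree $\Omega(m)$. A graph then has $O(1)$ possible lists of apices, and Lemma~\ref{lemUnique} applies to each.

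For (a), take the layouts with exactly one fixed cell of type $\tau$. Lemma~\ref{lemMaps}(b) gives their weight.

For (b), note that a 6-cycle cuts a map into two dissections. By Lemma~\ref{lemMaps}(b), the expected number of faces on the smaller side of a 6-cycle, where that side has more than $L$ faces, is $O(mL^{-1/2})$. So a typical map has $\Omega(m)$ slices of bounded size that do not lie on the smaller side of any cycle of length at most 6.

Refill one of them with a fixed irreducible disc, depending only on the perimeter, which begins with four rings and contains a large square grid of plain edges. We choose this disc so that no cycle of length at most 6 within it encloses a central node of the grid. Add an edge $e$ crossing one edge of the grid. This creates a subdivision $K$ of $K_5$ whose branch vertices are central. A short cycle entering the outer rings can be pushed to the boundary, so no branch vertex is separated from the bulk of the layout by three vertices.

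Suppose that the same graph arises, with the same apices, from another layout and an edge $e'\notin K$. In any arrangement some branch vertex of a subdivided $K_5$ is interior to a cell. So three vertices separate a branch vertex of $K$ from the bulk once $e'$ is deleted. The ends of $e'$ are joined by four internally disjoint paths, so they do this in the whole graph, a contradiction. Hence there are $O(1)$ choices for $e'$.
\end{proof}

\section{The Structure of Thick Graphs}

In this section $(\Lambda_\ell)$ and a bound $\kappa$ on the number of apices are fixed. A property of central layouts is \emph{rare} if, for some $F$, $D$ and $\delta>0$, the $D$-thick $n$-vertex graphs in $\Ge$ having an $F$-central layout with that property have weight at most $e^{-\delta n}$ for large $n$. The parameters $F$ and $D$ are always chosen last.

\subsection{Balls}

Fix a vertex $s$ of $Q$ and a corner at $s$. Order the geodesics from $s$ lexicographically from left to right, starting at that corner. The least geodesics form a spanning tree. The \emph{height} of a non-tree edge $e$ is the larger distance of its ends from $s$. If the height is less than $F$, the fundamental cycle of $e$ bounds a disc avoiding the giant component. We call this disc a \emph{wedge}, and give it the height of $e$. It is bounded by $e$ and by two tree paths, its \emph{sides}, which start at its \emph{foot}. Two wedges are nested or have no face in common. Moreover:
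\begin{enumerate}
\item[(W1)] Given $h$ and $\eta$, there is $L$ such that the wedges of height at most $h$ with more than $L$ faces cover at most $\eta n$ faces. This is (T2) for the maximal ones.
\item[(W2)] A closed walk near $s$ is, modulo 2, the boundary of the symmetric difference of the wedges of its non-tree edges.
\item[(W3)] A face within distance $j$ of $s$ lies in a wedge with at least $L$ faces and height at most $j+3L+3$.
\end{enumerate}
For (W3), note that by (W2) every face near $s$ lies in the wedge of one of its own edges. Apply this repeatedly to the face across the defining edge of the current wedge.

\begin{proposition}\label{propBall}
For all $r$ and $\eps>0$, it is rare that some vertex $s$ of $Q$ has more than $\eps n$ vertices of $Q$ within distance $r$.
\end{proposition}
\begin{proof}
By induction on $r$, it suffices to find, for given $j$ and $\eps$, an $\eps_0>0$ such that the following is rare: at most $\eps_0n$ vertices lie within distance $j$ of $s$, and at least $\eps n$ lie at distance $j+1$.

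The \emph{level} of a vertex is its distance from $s$ minus $j$. A \emph{spoke} is a tree edge from level $0$ to level $1$. Fix a face incident with each spoke, and say that a disc contains the spoke if it contains that face. We will cut out many regions, and show that each of them costs a small factor.

\medskip\noindent\emph{Step 1: choosing wedges.}
Take constants $L_1\ll L_1'\ll L_2\ll\dots\ll L'_{\kappa+2}$. For each spoke and each $i$, take a wedge of least height among those that contain it and have at least $L_i$ faces. By (W3) its height is at most some $H_i$ depending only on $j$ and $L_i$. By (W1), for at least $\eps n/2$ spokes these wedges have at most $L_i'$ faces for every $i$. For each $i$, call the maximal wedges so obtained the \emph{$i$-wedges}. They satisfy:
\begin{equation}\label{eqlow}
\text{no wedge containing an $i$-wedge has smaller height.}
\end{equation}

Let $|P|$ be the number of vertices of $G-A$ in the cells of a wedge $P$, ignoring the foot and its 1-cell. Let $A(P)$ be the set of apices adjacent to these vertices. These sets grow along the nested wedges containing a spoke. Put $\gamma=\eps/(10\kappa+10)$. Then there is an $i$ such that, for at least $5\gamma n$ spokes, the $i$-wedge and the $(i+1)$-wedge have the same set. Call these spokes \emph{good}.

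Keep the $(i+1)$-wedges $P$ with at least $\gamma|P|$ good spokes. They contain at least $3\gamma n$ good spokes, since $\sum|P|\le2n$. Such a $P$ contains $\Omega(\gamma|P|/L_i')$ different $i$-wedges adjacent to all of $A(P)$. So every apex in $A(P)$ has at least $\eta|P|$ neighbours in them, where \emph{$\eta>0$ does not depend on $L_{i+1}$}.

We now discard some wedges. First, discard $P$ if a quarter of its good spokes lie in one wedge of height at most $H_i+30$. By (W1), this loses at most $\gamma n$ good spokes if $L_{i+1}$ is large. Second, discard $P$ if it contains the chosen corner, or a vertex of level at most $0$ other than its foot. There are $O(\eps_0n)$ such wedges, and all remaining feet have level $0$. Third, at each foot declare the first, the last and every other remaining wedge to be a \emph{guard}, using the better of the two parities. The others are \emph{selected}. For small $\eps_0$, the selected wedges contain at least $\gamma n/2$ good spokes, and they meet only in their feet.

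The guards have the following use. Let $\Gamma$ be a closed walk made of at most four edges within three consecutive levels, together with parts of the sides of selected wedges. Let $\Delta$ be the symmetric difference given by (W2). Then
\begin{equation}\label{eqguard}
\Delta\text{ does not contain all spokes of any guard.}
\end{equation}
If the four edges have level at most $4$, this follows from the first discarding rule. Otherwise all spokes outside the at most four selected wedges involved lie on the same side of $\Gamma$, and by (T1) they are too many to fit into $\Delta$.

\medskip\noindent\emph{Step 2: truncating a wedge.}
Let $P$ be selected, with left side $u_0u_1\dots$ and right side $v_0v_1\dots$, indexed by level. A \emph{rung} is a path of length at most 4 in $P$ that joins the two sides and avoids the foot. The defining edge of $P$ is a rung. Let $\lambda$ be the least level met by a rung. By (W2) and the first discarding rule, $j+\lambda>H_i+20$. Let $t\in\{\lambda-11,\lambda-10\}$ be a level of nodes.

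Close up a rung that meets level $\lambda$ to a cycle, using the sides. Among the cycles in $P$ that contain both sides up to level $t+2$ and use only nodes of this cycle, let $C$ have the fewest nodes. Let $R\subseteq P$ be the disc it bounds. The part of $C$ above level $t$ has length at most 40, and $R$ contains everything in $P$ of level at most $t+1$.

We claim that $C$ has \emph{no shortcut}: two nodes of $C$ with a common white neighbour are consecutive on $C$. If the path of length 2 between them lies in $P$, this follows from the choices of $\lambda$ and $C$, as the sides are geodesics. Otherwise, a part of it runs outside $P$ and joins two boundary vertices. If these are on opposite sides, then by (W2) and \eqref{eqguard} one of its edges has a wedge containing $P$. By \eqref{eqlow}, this edge is at least as high as $P$. So, whether they are on opposite sides or not, the two nodes are at distance 2 along the boundary of $P$, and we are in the previous case.

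\medskip\noindent\emph{Step 3: folding.}
To \emph{fold} either side of $C$, identify $u_h$ with $v_h$ for $1\le h\le t-1$. The two sides of $P$ become one path, the \emph{slit}, from the foot to a hole of bounded length. In the corresponding graph we add a new vertex, the \emph{hub}, adjacent to the nodes of the hole. This gives an \emph{inner} graph from $R$ and $A(P)$, and an \emph{outer} graph from the rest. The 1-cells of the folded nodes $v_h$ go to the inner graph, and all other 1-cells on $C$ go to the outer graph.

\emph{Both graphs are minors of $G$.} Let $h\le t-2$ be a level of nodes. Give each face of $T$ the level of its white vertex, or one more than its lowest node if it is the triangle of a 3-cell. The edges separating faces of level less than $h$ from the other faces form an even subgraph, all of whose nodes have level $h$. At $u_h$ and at $v_h$ it has an odd number of edges on each side of $C$. So each side of $C$ contains a $u_h$--$v_h$ path at level $h$. Contracting these disjoint paths on one side folds the other.

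For the hub, consider on one side the nodes not on $C$ that share a face of $T$ with a node of $C$ of level at least $t+2$. They have level at least $t$. Since $C$ has no shortcut, they form a connected set adjacent to all nodes of the hole, and we contract it.

The outer graph uses only paths inside $R$. We can therefore remove any number of selected regions at once and stay in $\Ge$.

\medskip\noindent\emph{Step 4: the folded maps are irreducible after patching.}
Consider the outer map, with any set of selected regions removed. Suppose that it has a cycle of length at most 4 that does not bound a face, and let the disc $\Delta$ on its small side be minimal. The cycle meets a slit, as $Q$ is irreducible. Replacing each jump from $u_h$ to $v_h$ by the path through the foot gives a walk $\Gamma$ as in \eqref{eqguard}, whose symmetric difference corresponds to $\Delta$.

If the cycle meets the slit of $R$, its edges have level at most $t+1$. So by \eqref{eqlow} the hole of $R$ lies outside $\Delta$. By \eqref{eqguard}, no foot of a selected wedge lies in the interior of $\Delta$. Hence $\Delta$ contains no hole. Some slit enters its interior, since otherwise $\Delta$ would be a disc of $Q$.

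This slit contains a chord of $\Delta$. The chord is a geodesic, so it cuts $\Delta$ into two discs of perimeter at most 4. By minimality both are quadrangles, and the chord has length 2. The quadrangle on the left gives a smaller geodesic to a vertex of the left side of $P$, a contradiction.

For the inner map, let $\Delta$ be the side not containing the hole. The foot is not in its interior, since that would give a rung below level $\lambda$. A chord gives a smaller geodesic to a vertex of the right side of $P$. So the same argument applies.

\medskip\noindent\emph{Step 5: unfolding.}
Given the inner graph, we specify the hub, the cyclic order of its neighbours and the list $A(P)$. If the graph has $a$ vertices, there are $O(a)$ choices in all, because these apices have degree $\Omega(\eta a)$. Replace the hub by a patch. By Step 4 and Lemma~\ref{lemUnique}, there is only one layout, up to reflection, in which the patch consists of nodes.

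The foot has degree $\Omega(\gamma a)$ in this map, so there are $O(1)$ choices for it. They determine the levels. The top of the slit is one of the $O(1)$ vertices of the hole. No edge leads from the right side of $P$ down into $P$, since it would give a smaller geodesic. So the slit is found from its top by always taking the first descending edge on that side. This recovers $R$ with its cells. The regions $R$ with one marked spoke therefore have total weight at most
\[
\theta=O\Bigl(\sum_{a\ge cL_{i+1}}a^2\hat g(a)\Bigr),
\]
where the constants do not depend on $L_{i+1}$. By \eqref{eqfin}, $\theta$ is as small as we wish.

Given the outer graph with $p$ regions removed, we specify the hubs in order and the cyclic orders of their neighbours, in $O(n)^p$ ways. We also specify $A$, the oriented corner at $s$, and $O(\sqrt n)$ nodes whose deletion makes the skeleton planar \cite{Hu}. This costs a factor $e^{o(n)}$. A closed walk in the folded map gives one in $Q$ that is longer by at most a bounded factor, so the face-width is still large. Hence Lemma~\ref{lemUnique} recovers the layout after patching. Folding preserves the order of geodesics, so by induction on the level each slit is the end of the least geodesic from $s$ to its top. This recovers the slits.

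\medskip\noindent\emph{Step 6: counting.}
Let $p=\lfloor\delta n\rfloor$ with $\delta$ small. Each graph under consideration has at least $(\gamma n/4)^p$ sequences of $p$ spokes in different selected regions. By Step 5, these graphs have total weight at most
\[
e^{o(n)}\bigl(O(\theta)/\gamma\bigr)^p ,
\]
which is exponentially small.
\end{proof}

\subsection{Linking}

In a central layout, orienting separations of $T$ towards the giant component defines a respectful tangle of large order. In the associated metric of Robertson and Seymour \cite{RS12}, two vertices, edges or faces are within distance $r$ if both lie \emph{inside} some closed radial walk of length at most $2r$. Here the inside consists of the walk and the small discs bounded by its cycles. A set $Z$ is \emph{free} if it does not lie on the small side of a separation of order less than $|Z|$. We use two of their results.
\begin{itemize}
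\item \cite[(3.2)]{RS12} For every surface and every $p$ there is $\theta$ with the following property. Take a 2-cell drawing with a respectful tangle of order at least $\theta$. Take $p$ discs in faces at pairwise distance at least $\theta$, each meeting the drawing in a free set of at most four vertices. Then any pattern of disjoint trees on these vertices that can be drawn in the surface outside the discs is realised by disjoint trees of the drawing.
\item \cite[(9.2)]{RS14} If the order of the tangle is large, every ball of radius $r\ge2$ lies in a \emph{zone}: a disc bounded by a cycle of the drawing and contained in the concentric ball of radius $r+3$.
\end{itemize}

\begin{lemma}\label{lemBall}
For all $r$ and $\eps>0$, it is rare that a ball of radius $r$ in this metric meets more than $\eps n$ cells.
\end{lemma}
\begin{proof}
Among the closed walks of length at most $2r$ that have the centre inside, let $W$ have maximal inside. Any other such walk meets $W$ or has its inside within that of $W$. By (W2), the ball is covered by a bounded neighbourhood of a vertex $s$ of $W$ together with wedges of bounded height. By (W1), all but $\eps n/10$ faces of these wedges lie within bounded distance of $s$. Now apply Proposition~\ref{propBall}.
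\end{proof}

Call a graph \emph{regular} if it has a layout as in Lemma~\ref{lemCrit} for some critical palette. The constant $\alpha$ is the one provided by centrality.

\begin{proposition}\label{propReg}
It is rare that a graph with a central layout is not regular.
\end{proposition}
\begin{proof}
Consider a palette with at most $\kappa$ apices, and one \emph{addition}: nothing, a type of 0-cell, a further type of proper cell, or a pair of crossing edges. If some arrangement with this addition has a graph outside $\Ge$, fix one as a \emph{witness}. There are finitely many witnesses.

Let $\eps$ be small. Call a type \emph{popular} if it occurs at least $\eps n$ times in the layout. On a non-orientable surface we count each cell with both orientations. Let $\Phi$ consist of the popular and the plain types, with the apices that they use. By Lemma~\ref{lemBall}, we may assume that every popular type has as many occurrences as we need, far from each other and from any bounded number of prescribed places.

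\medskip\noindent\emph{Step 1: $\Phi$ is admissible.}
The terminals of a cell are free, since $T$ is 3-connected. Given a witness, choose far apart cells of the required types, and realise each node of the witness by a tree joining the appropriate terminals. Plain edges are realised by any popular cell with at least two terminals. No tree contains two terminals of a chosen cell, so the trees do not use these cells. After contracting them we obtain a minor of $G$ that differs from the witness only by cells of the same types. This is impossible, so $\Phi$ is admissible.

The same argument shows that $G$ cannot supply the addition of any witness for $\Phi$.

\medskip\noindent\emph{Step 2: it is rare that $\Phi$ is not critical.}
Cut the surface along non-contractible cycles of $Q$ of total length $O(\sqrt n)$ \cite{Hu}, and patch the holes. We obtain boundedly many layouts on spheres, from which the original one is recovered with $e^{o(n)}$ choices.

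Suppose that $\psi(\rho)<1$. Choose $\xi>0$ so that $x(\rho)+\xi<x_0(y(\rho)+\xi,w(\rho)+\xi)$. Replace each of the $O(\eps n)$ cells outside $\Phi$ by a dummy of weight $\xi$. The resulting objects have at least $\alpha n$ nodes, so their weight is at most $e^{-cn}$, with $c$ independent of $\eps$. Arbitrary cells of size $a$ have weight $O((a+1)^{\kappa+3})$. So restoring these cells and the 0-cell costs a factor $e^{O(\eps\log(1/\eps))n}$. For small $\eps$ the product is exponentially small.

From now on $\Phi$ is critical. By Lemma~\ref{lemDefect}(b), it has a witness with a crossing.

\medskip\noindent\emph{Step 3: the surface is the sphere.}
On any other surface this witness can be drawn without its crossing, using a handle or a crosscap. Step 1 would then realise it.

Among all central layouts of $G$ on the sphere, we now take one with the fewest apices, and apply Steps 1 and 2 to it.

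\medskip\noindent\emph{Step 4: $\Phi$ uses every apex.}
Suppose that it does not use $b$. If $b$ has neighbours in two far apart cells, there is a path through $b$ between their terminals. We can use this path as one of the crossing edges of the witness, keeping the other trees away from the terminals of both cells. So, apart from the 0-cell, all neighbours of $b$ lie in one ball of bounded radius. There is at least one, by the minimality of $A$.

Take a zone around a much larger concentric ball. Let $G_Z$ consist of $b$ and the cells in the zone, without the other apices, and let $Z$ be the set of boundary nodes. If $G_Z$ had an arrangement in a disc, we could insert it and refine as in Lemma~\ref{lemExist}. This would give a central layout without the apex $b$. So there is a cross on $Z$, and it uses exactly two edges at $b$. Their other ends lie inside a closed radial walk $W$ of bounded length.

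Delete all edges at nodes of $W$ that the cross does not use. In the pruned drawing, the inside of $W$ is enclosed by a simple closed curve through boundedly many nodes. Let $N$ be such a curve with the fewest nodes. It lies in the zone, as the zone was chosen large. The pruned graph inside $N$, together with $b$, has a cross on the nodes of $N$. Otherwise it would have an arrangement in a disc, and so would the pruned $G_Z$, which has a cross.

Let $T'$ be the component of the pruned skeleton outside $N$ that carries the giant component. By the minimality of $N$, its nodes are free in $T'$. Closed radial walks of $T'$ give closed radial walks of $T$ that are longer by a bounded factor. So balls of $T'$ lie in balls of $T$ of bounded radius, and there are still enough popular cells that are far apart and have free terminals. The linking theorem in $T'$ now realises the witness, with this cross as its crossing. This is a contradiction.

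\medskip\noindent\emph{Step 5: conclusion.}
By Lemma~\ref{lemDefect}(a) and Step 1, every cell with a terminal is a $\Phi$-cell. By Step 1 again, the 0-cell is compatible.
\end{proof}

\section{Convergence}\label{secConv}

We can now prove Theorems~\ref{thmMain} and~\ref{thmDich}. By Lemma~\ref{lemTree}, we may continue to assume \eqref{eqfin}.

\begin{proof}[Proof of Theorems~\ref{thmMain} and~\ref{thmDich}]
\emph{Step 1: counting regular graphs.}
Let $p(n)$ be the weight of the regular graphs with $n$ vertices. If a layout has the properties in Lemma~\ref{lemCrit}(b), its apices are determined by their degrees, and its palette by its cells. By Lemma~\ref{lemUnique}, its graph has exactly $2\kappa_\Phi!$ such layouts, where $\kappa_\Phi$ is the number of apices. Hence
\[
p(n)=\Bigl(\sum_{\Phi\text{ critical}}\frac{c_\Phi}{2\kappa_\Phi!}+o(1)\Bigr)n^{-7/2}.
\]

\emph{Step 2: almost every graph is regular.}
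Let $\eps<1/64$. Lemmas~\ref{lemThick} and~\ref{lemExist} and Proposition~\ref{propReg} give, for large $n$,
\begin{equation}\label{eqrec}
g(n)\le p(n)+e^{-\delta n}+\sum_{1\le a\le n/2}\beta(a)g(n-a),\qquad\sum_a\beta(a)\le\eps .
\end{equation}
By induction, $g(n)=O(n^{-7/2})$. Substituting this back and letting $\eps\to0$ gives $g(n)-p(n)=o(n^{-7/2})$.

It remains to see that a critical palette exists. If none does, then $p=0$, and \eqref{eqrec} gives $g(n)=O(n^{-5})$. Choose $N$ large and then $\sigma>0$ small, so that $g(n)\le n^{-4}e^{-\sigma n}$ for $N/4\le n<N$. If this bound holds up to $n-1$, then
\[
\sum_{a\le n/2}\beta(a)e^{\sigma a}\le2\eps+O\Bigl(\sum_{a\ge N/3}a^{-2}\Bigr)\le3\eps .
\]
So \eqref{eqrec} gives $g(n)\le e^{-\delta n}+48\eps\,n^{-4}e^{-\sigma n}$, and the bound holds for $n$ as well. Thus $g$ decays exponentially, contrary to the definition of $\rho$.

The random graph is therefore asymptotically a mixture, with convergent probabilities, of the random layouts of Lemma~\ref{lemCrit}. It is connected exactly when every component of the 0-cell contains an apex, and this has positive limiting probability. Conditioning on it proves Theorem~\ref{thmDich}.

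\emph{Step 3: convergence with respect to $d$.}
Fix $\Phi$ and the 0-cell. A \emph{pattern} is a connected graph whose vertices are marked with subsets of $A$. Call it \emph{possible} if it is an induced subgraph of the component $H$ of $G-A$ containing the nodes, for some layout $G$ with $\Phi$-cells.

Join such an $H$ by one edge to a new terminal. This is a proper 1-cell, and adding it to a $\Phi$-arrangement gives the graph of a $\Phi$-arrangement. By Lemma~\ref{lemDefect}(a), it is a $\Phi$-cell. By Lemma~\ref{lemCrit}(b), with probability tending to $1$ every possible pattern with at most $r$ vertices occurs in $\Theta(n)$ different 1-cells.

Now consider a connected induced subgraph with at most $r$ vertices containing the root. It consists of a pattern at the root, a part of the 0-cell, and some further possible patterns. Any list of further possible patterns is available in different 1-cells, far from the root. So the set of these subgraphs is, with probability tending to $1$, a fixed function of $\Phi$, the 0-cell and the marked $r$-ball of the root in $G-A$. These converge jointly in distribution.
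\end{proof}

\section{Coexistence of Phases}

We finish with the construction for Theorem~\ref{thmTie}.

\begin{proof}[Proof of Theorem~\ref{thmTie}]
Let $H_1$ be $K_{3,3}$ with one edge added, and $H_2$ be $K_5$ with one edge subdivided. Both have six vertices and twelve automorphisms, but they have 10 and 11 edges respectively. Let $\mathcal P_i$ be the class of graphs whose blocks are planar or isomorphic to $K_5$, $K_{3,3}$ or $H_i$. It is minor-closed. Let $\Ge$ be the class of graphs in which every block has a vertex whose deletion leaves a graph in $\mathcal P_1$ or in $\mathcal P_2$. Then $\Ge$ is addable, and it is vortex-free by \cite{TW}.

We first verify \eqref{eqfin}. The classes $\mathcal P_1$ and $\mathcal P_2$ have the same generating functions $B_0$ for blocks and $P$ for connected graphs. Let $r_0$ and $\rho_0$ be their radii of convergence. The values for planar graphs \cite{GN} give $r_0<1/25$ and $r_0B_0''(r_0)<1/10$, since the three extra blocks contribute less than $10^{-4}$. By \eqref{eqnu},
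\[
P^\bullet(\rho_0)=r_0,\qquad P'(\rho_0)<1.11,\qquad\rho_0P''(\rho_0)<1/8 .
\]

Let $J$ count the blocks with a distinguished unlabelled vertex whose deletion leaves a graph in $\mathcal P_1$. Join a new vertex to a non-empty set of vertices of a connected graph in $\mathcal P_1$, and extract the block containing it. This shows that
\[
P(2z)-P(z)=J(P^\bullet(z)).
\]
So $J$ has radius of convergence $r_1=P^\bullet(\rho_0/2)$, and $r_1<1/50$ and $r_1<0.56\rho_0$. Differentiating gives $J'(r_1)\le2P'(\rho_0)$ and $J''(r_1)\le4P''(\rho_0)$.

The block series $B$ of $\Ge$ satisfies $J\le B'$ and $B\le2zJ$ coefficientwise. So it also has radius $r_1$, and
\[
r_1B''(r_1)\le4r_1J'(r_1)+2r_1^2J''(r_1)<1/4 .
\]
By \eqref{eqnu}, \eqref{eqfin} holds and $C^\bullet(\rho)=r_1$. By Section~\ref{secConv}, $g(n)=\Theta(n^{-7/2})$, and with probability tending to $1$ the graph $R_n$ has a block $Y$ with $\Omega(n)$ vertices.

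Choose $v\in Y$ and $i$ with $Y-v\in\mathcal P_i$. We claim that, with probability tending to $1$, the vertex $v$ has degree $\Omega(n)$, and $Y-v$ has $\Omega(n)$ blocks isomorphic to $H_i$. It suffices to show that the exceptions form an exponentially small part of the coefficients of $J$, evaluated at $r_1$. For the degree this is clear, because any edges at $v$ may be added. For the second claim, give each copy of $H_i$ a weight $u<1$. The radius of $J$ then solves
\[
\log(2r_1/r_0)=B_0'(r_1;u)-B_0'(r_0;u),
\]
and so it increases strictly as $u$ decreases. This gives the exponential bound.

Replace every block $H_i$ of $Y-v$ by a copy of $H_{3-i}$ on the same vertices, using a fixed bijection between their labellings. The result is a connected graph in $\Ge$, and its number of edges has changed by $\Omega(n)$. The map is $O(1)$-to-one, since $v$ has linear degree. If $|E(R_n)|-e_n=o(n)$ in probability, it would send almost all graphs into a set of vanishing probability, which is impossible.
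\end{proof}

\begin{remark}
The main obstacle to allowing vortices is Step 5 of Proposition~\ref{propBall}. It needs a folded graph to determine its layout up to boundedly many choices, and the boundary of a vortex is not determined in this way.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{BG} J.~Bouttier and E.~Guitter. On irreducible maps and slices. \emph{Combin. Probab. Comput.} 23 (2014).
\bibitem{BGM} J.~Bouttier, E.~Guitter and H.~Manet. Enumeration of planar bipartite tight irreducible maps. arXiv:2410.08802.
\bibitem{CK} J.~Carmesin and J.~Kurkofka. Canonical decompositions of 3-connected graphs. \emph{FOCS} 2023.
\bibitem{Dr} M.~Drmota. \emph{Random Trees}. Springer, 2009.
\bibitem{GW} A.~Georgakopoulos and S.~Wagner. Limits of subcritical random graphs and random graphs with excluded minors. arXiv:1512.03572.
\bibitem{GN} O.~Gim\'enez and M.~Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22 (2009).
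\bibitem{GNR} O.~Gim\'enez, M.~Noy and J.~Ru\'e. Graph classes with given 3-connected components: asymptotic enumeration and random graphs. \emph{Random Structures Algorithms} 42 (2013).
\bibitem{Gr} M.~Grohe. Quasi-4-connected components. \emph{ICALP} 2016.
\bibitem{Hu} J.~P.~Hutchinson. On short noncontractible cycles in embedded graphs. \emph{SIAM J. Discrete Math.} 1 (1988).
\bibitem{KTW} K.~Kawarabayashi, R.~Thomas and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129 (2018).
\bibitem{McD} C.~McDiarmid. Random graphs from a minor-closed class. \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{NSTW} S.~Norine, P.~Seymour, R.~Thomas and P.~Wollan. Proper minor-closed families are small. \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{Noy} M.~Noy. Random planar graphs and beyond. \emph{Proc. ICM} 2014.
\bibitem{RS12} N.~Robertson and P.~D.~Seymour. Graph minors XII. Distance on a surface. \emph{J. Combin. Theory Ser. B} 64 (1995).
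\bibitem{RS13} N.~Robertson and P.~D.~Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).
\bibitem{RS14} N.~Robertson and P.~D.~Seymour. Graph minors XIV. Extending an embedding. \emph{J. Combin. Theory Ser. B} 65 (1995).
\bibitem{ST} P.~D.~Seymour and R.~Thomas. Uniqueness of highly representative surface embeddings. \emph{J. Graph Theory} 23 (1996).
\bibitem{St1} B.~Stufler. Limits of random tree-like discrete structures. \emph{Probab. Surv.} 17 (2020).
\bibitem{St2} B.~Stufler. Local convergence of random planar graphs. arXiv:1908.04850.
\bibitem{TW} D.~M.~Thilikos and S.~Wiederrecht. Killing a vortex. arXiv:2207.04923.
\end{thebibliography}
\end{document}
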